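\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\msL}{\mathscr{L}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\sub}{\subseteq}
\newcommand{\co}{\overline{\mathrm{co}}}

\begin{document}

\title[The Convex Hull Property for Approximate Minimizers]{A Short Proof of the Convex Hull Property for Approximate Minimizers of Nonconvex Functionals}
\author{Claude}
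\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Katzourakis' Convex Hull Property for vectorial approximate minimizers of integral functionals which are almost invariant under the Orthogonal Group and need not be quasiconvex.

The geometric core of the original proof is replaced by one observation. Folding space along the perpendicular bisector of a point and its projection on a convex set puts that point in the set, fixes the set, and increases no distance. It suffices to do this once for each point of a finite net.

Moving the crease recovers the approximation of the projection by reflections, and with it the Maximum Principle for integrands which also depend on the values of the function.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\Om\sub\R^n$ be a nonempty open set, let $1\le q<\infty$, and let $\msL$ be a Carath\'eodory function on $\Om\times\R^N\times\R^{N\times n}$. Given a bounded map $g\in[W^{1,q}(\Om)]^N$, consider
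\begin{equation}\label{E}
E(u,\Om)\ :=\ \int_\Om \msL\big(x,u(x),Du(x)\big)\,dx
\end{equation}
on the class $[W^{1,q}_g(\Om)]^N:=g+[W^{1,q}_0(\Om)]^N$. A member $u$ of this class is an \emph{$\al$-minimizer} if $E(u,\Om)\le \inf E+\al$, the infimum being taken over the class. For vector-valued maps, the role of the Maximum Principle is played by the \emph{Convex Hull Property}
\begin{equation}\label{CHP}
u(\Om)\ \sub\ \co\,\big(u(\p\Om)\big).
\end{equation}

For \eqref{CHP} and related bounds on minimizers, see D'Ottavio--Leonetti--Musciano \cite{DLM}, Bildhauer--Fuchs \cite{BF}, Leonetti--Siepe \cite{LS}, Diening--Kreuzer--Schwarzacher \cite{DKS} and Behn--Diening--Nowak--Scharle \cite{BDNS}. The usual proof of \eqref{CHP} composes $u$ with the projection on the convex hull. This shortens the gradient, so it requires some monotonicity of $\msL$ in the gradient variable.

Katzourakis \cite{K} dispensed with both monotonicity and quasiconvexity. He composed with piecewise isometries of $\R^N$, the \emph{Folding Maps}, which change the gradient only by an orthogonal factor. His main result, Folding Principle I, says that if $\msL=\msL(x,P)$ is almost invariant under the Orthogonal Group, then some approximate minimizer satisfies \eqref{CHP} up to an arbitrarily small error. His Folding Principle II allows $\msL$ to depend on $u$ as well. Most of the work in \cite{K} lies in building the Folding Maps. They are constructed first for polytopes with obtuse angles, along a chain of dilates, and then for general convex bodies by two further approximations and a compactness argument.

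Here we keep the comparison strategy of \cite{K} and replace that construction. A single fold can send any chosen point into the convex set while fixing the set. A point which has arrived is never moved again, so any finite set can be folded in, one point at a time. Since folds do not increase distances, a compact set follows any of its finite nets. This is the whole proof of Theorem \ref{fold}, the only geometric fact needed for the main result. No polytopes, angle conditions or limits of Folding Maps occur, and the convex set may have empty interior.

The ingredients have precedents. Moving a point towards a convex set by reflections, with the most violated constraint treated first, goes back to the relaxation method of Agmon \cite{A} and Motzkin--Schoenberg \cite{MS}. Burchard--Chambers--Dranovski \cite[proof of Theorem 1]{BCD} steer the points of a finite net one after another by folds, in order to produce dense trajectories on the sphere. Piecewise isometries approximating a projection can also be obtained from Brehm's extension theorem \cite{B} (see Petrunin--Yashinski \cite{PY}). Its proof too adds one point at a time and involves perpendicular bisectors, but at each step it rebuilds the map on a star-shaped region, cone by cone. In our setting the step is a single explicit fold. None of these results is used below.

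Section \ref{sec2} contains the geometry, including a new proof of the approximation theorem \cite[Theorem 2.1]{K}. Section \ref{sec3} contains the two Folding Principles. There we also make explicit the meaning of $u(\p\Om)$ and, for the second principle, an integrability condition which is tacit in \cite{K} and without which that principle is false.

\section{Construction of the Folding Maps.}\label{sec2}

Throughout this section $\mC\sub\R^N$ is nonempty, compact and convex. We write $\mP$ for the nearest point projection on $\mC$ and $\delta(y):=|y-\mP y|$ for the distance to $\mC$. The open $\e$-neighborhood of a set $S$ is denoted by $S^\e$. Recall that $\mP$ is $1$-Lipschitz and that
\begin{equation}\label{proj}
(y-\mP y)\cdot(c-\mP y)\ \le\ 0\qquad\text{for all } y\in\R^N,\ c\in\mC.
\end{equation}

An affine function $h(y)=y\cdot\xi-s$ with $|\xi|=1$ determines the \emph{fold}
\begin{equation}\label{f}
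f(y)\ :=\ y-2\,h(y)^+\,\xi ,
\end{equation}
where $t^+=\max\{t,0\}$. It fixes the half-space $\{h\le0\}$ and reflects the other half-space into it. It is $1$-Lipschitz, since it replaces the coordinate $t=h(y)$ by $-|t|$ and leaves the orthogonal coordinates alone. By a \emph{Folding Map of $\mC$} we mean a composition of finitely many folds (possibly none), each of which has $h<0$ on $\mC$. Every Folding Map of $\mC$ is thus $1$-Lipschitz and fixes $\mC$ pointwise.

\begin{theorem}[Folding a compact set towards a convex set]\label{fold}
For every compact $K\sub\R^N$ and every $\e>0$, there is a Folding Map $\mF$ of $\mC$ such that $\mF(K)\sub\mC^\e$.
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{fold}}]
For $z\notin\mC$, let $f_z$ be the fold along the perpendicular bisector of the segment $[z,\mP z]$ which sends $z$ to $\mP z$. By \eqref{proj}, $\mC$ lies strictly on the side of $\mP z$, so $f_z$ is a Folding Map of $\mC$. For $z\in\mC$, let $f_z$ be the identity. In both cases $f_z(z)\in\mC$.

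Cover $K$ by open balls of radius $\e$ with centers $y_1,\dots,y_k$, and define
\[
\mF_0:=\mathrm{id},\qquad z_j:=\mF_{j-1}(y_j),\qquad \mF_j:=f_{z_j}\circ\mF_{j-1}\qquad(1\le j\le k).
\]
Then $\mF_j(y_j)\in\mC$, and the later folds fix this point. Hence $\mF:=\mF_k$ sends every center into $\mC$. Being $1$-Lipschitz, it sends every ball into $\mC^\e$.
\end{proof}

The reader interested only in the main result can now pass to Section \ref{sec3}. The following refinement is used only for integrands which depend on $u$.

\begin{theorem}[Approximation of the projection]\label{approx}
For every compact $K\sub\R^N$ and every $\e>0$, there is a Folding Map $\mF$ of $\mC$ such that $|\mF-\mP|<\e$ on $K$.
\end{theorem}

For the proof we move the crease from the midpoint of $[z,\mP z]$ towards $z$. Given $z\notin\mC$ and $\frac12\le\lambda<1$, let $f_{z,\lambda}$ be the fold \eqref{f} with
\[
\xi:=\frac{z-\mP z}{\delta(z)},\qquad h(y):=(y-\mP z)\cdot\xi-\lambda\,\delta(z).
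\]
By \eqref{proj} we have $h\le-\lambda\delta(z)$ on $\mC$, so $f_{z,\lambda}$ is a Folding Map of $\mC$. It moves $z$ by the distance $2(1-\lambda)\delta(z)$.

\begin{claim}\label{claim}
If $\delta(y)\le\delta(z)$ and $y':=f_{z,\lambda}(y)$, then $\lambda|y'-y|\le\delta(y)-\delta(y')$.
\end{claim}

\begin{proof}[\textbf{Proof of Claim \ref{claim}}]
We may assume $h(y)>0$, so that $y'=y-2h(y)\xi$. With $c:=\mP y$, expanding the square gives
\[
|y-c|^2-|y'-c|^2\ =\ -4\,h(y)\,h(c)\ \ge\ 2\lambda\,\delta(z)\,|y'-y|.
\]
In particular $|y'-c|\le|y-c|=\delta(y)\le\delta(z)$. Dividing by $|y-c|+|y'-c|\le2\delta(z)$ yields $\delta(y)-|y'-c|\ge\lambda|y'-y|$. Finally, $\delta(y')\le|y'-c|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{approx}}]
Choose a finite set $S$ with $K\sub S^{\e/4}$. Then choose $\lambda\in[\frac12,1)$ such that $\delta(y)\sqrt{\lambda^{-2}-1}<\e/4$ for all $y\in S$. Let $\mF_0:=\mathrm{id}$. As long as $\mF_j(S)\not\sub\mC^{\e/4}$, pick a point $z$ of $\mF_j(S)$ farthest from $\mC$ and set $\mF_{j+1}:=f_{z,\lambda}\circ\mF_j$. By Claim \ref{claim},
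\begin{equation}\label{step}
\lambda\,|\mF_{j+1}y-\mF_jy|\ \le\ \delta(\mF_jy)-\delta(\mF_{j+1}y)\qquad\text{for all }y\in S.
\end{equation}
The point $z$ moves by at least $(1-\lambda)\e/2$, so each step lowers $\sum_{y\in S}\delta(\mF_jy)$ by at least $\lambda(1-\lambda)\e/2$. The process therefore stops, at a Folding Map $\mF$ with $\mF(S)\sub\mC^{\e/4}$.

Fix $y\in S$ and put $c:=\mP(\mF y)$. Summing \eqref{step} over $j$ gives
\[
|c-y|\ \le\ \delta(\mF y)+|\mF y-y|\ \le\ \delta(\mF y)+\frac{\delta(y)-\delta(\mF y)}{\lambda}\ \le\ \frac{\delta(y)}{\lambda}.
\]
By \eqref{proj}, it follows that
\[
|c-\mP y|^2\ \le\ |c-y|^2-\delta(y)^2\ \le\ (\lambda^{-2}-1)\,\delta(y)^2\ <\ (\e/4)^2 .
\]
Since $|\mF y-c|<\e/4$, we get $|\mF-\mP|<\e/2$ on $S$. As $\mF-\mP$ is $2$-Lipschitz, $|\mF-\mP|<\e$ on $K$.
\end{proof}

This contains the approximation theorem \cite[Theorem 2.1]{K}.

\begin{corollary}\label{cor}
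Suppose that $0\in\mathrm{int}(\mC)$. Then $\mC$ has Folding Maps $\mF_m$, $m\ge1$, with the following properties.
\begin{enumerate}
\item[(i)] Finitely many polyhedra cover $\R^N$, on each of which $\mF_m$ is a composition of affine reflections. Thus $D\mF_m\in O(N,\R)$ a.e.
\item[(ii)] $\mF_m$ is the identity on $\mC$, and $\mF_m(m\mC)\sub(1+\frac1m)\mC$.
\item[(iii)] $\mF_m\to\mP$ locally uniformly and weakly$^*$ in $[W^{1,\infty}_{\mathrm{loc}}(\R^N)]^N$.
\end{enumerate}
\end{corollary}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Let $B(0,r)\sub\mC$ and apply Theorem \ref{approx} with $K=m\mC$ and $\e=r/m$. Property (i) holds for any finite composition of folds. Property (ii) follows from $\mC^{r/m}\sub\mC+\frac1m\mC=(1+\frac1m)\mC$. The sets $m\mC$ exhaust $\R^N$, which gives locally uniform convergence. The weak$^*$ convergence follows because all the maps are $1$-Lipschitz.
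\end{proof}

\section{The Maximum Principles.}\label{sec3}

We first fix the meaning of the two ranges in \eqref{CHP}. For measurable $u:\Om\to\R^N$ and open $A\sub\Om$, let $u(A)$ be the \emph{essential range} of $u$ on $A$, that is, the smallest closed set containing $u(x)$ for a.e.\ $x\in A$. The set of \emph{boundary values} is
\begin{equation}\label{bv}
u(\p\Om)\ :=\ \bigcap\big\{u(A\cap\Om)\ \big|\ A\sub\R^n\text{ open},\ A\supseteq\p\Om\big\},
\end{equation}
with the origin added if $|\Om|=\infty$. Maps which agree near $\p\Om$ have the same boundary values. By the finite intersection property,
\begin{equation}\label{avoid}
\text{if $Z$ is compact and $Z\cap u(\p\Om)=\emptyset$, then $u\notin Z$ a.e.\ near $\p\Om$.}
\end{equation}
In particular, $u(\p\Om)$ is compact and nonempty when $u$ is bounded.

\begin{remark}
Formula \eqref{bv} is the definition of \cite{K}, with the sets $A$ understood to be neighborhoods of $\p\Om$. If arbitrary supersets of positive measure were allowed, the intersection would in general be empty. When $|\Om|=\infty$, every $u\in[L^q(\Om)]^N$ has $0\in u(\Om)$, and the origin must be counted as the value at infinity. Otherwise Theorem \ref{FP1} would fail already for $\Om=(0,\infty)$, $N=1$ and $g(0)=1$. For boundary values in the sense of traces, see Remark \ref{trace}.
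\end{remark}

We use two standard facts on Sobolev functions. First, a scalar $w\in W^{1,q}_{\mathrm{loc}}(\Om)$ has $w^+\in W^{1,q}_{\mathrm{loc}}(\Om)$ and $Dw^+=\chi_{\{w>0\}}Dw$ a.e.\ \cite[Lemma 7.6]{GT}. Second, by the definition of $W^{1,q}_0$ and passage to a rapidly convergent subsequence, for each $v\in[W^{1,q}_g(\Om)]^N$ there are maps $v_m\in g+[C_c^\infty(\Om)]^N$ with
\begin{equation}\label{dense}
v_m\to v\ \text{ and }\ Dv_m\to Dv\ \text{ a.e.},\qquad \sup_m|Dv_m|\in L^q(\Om).
\end{equation}
Each $v_m$ is bounded and has $v_m(\p\Om)=g(\p\Om)$.

\begin{lemma}\label{comp}
Let $v\in[W^{1,q}(\Om)\cap L^\infty(\Om)]^N$, let $\mC\supseteq v(\p\Om)$ be compact and convex, and let $\mF$ be a Folding Map of $\mC$. Then $u:=\mF\circ v$ satisfies
\[
u-v\in[W^{1,q}_0(\Om)]^N,\qquad u(\p\Om)=v(\p\Om),\qquad Du(x)=O(x)\,Dv(x)\ \text{ a.e.},
\]
with $O(x)\in O(N,\R)$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{comp}}]
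By induction it is enough to treat one fold \eqref{f}. Then $u=v-2w\xi$ with $w:=h(v)^+$, and
\[
Du\ =\ \big(I-2\chi_{\{h(v)>0\}}\,\xi\otimes\xi\big)\,Dv ,
\]
where the matrix in parentheses is orthogonal. The function $w$ is bounded. If $|\Om|=\infty$, then $0\in\mC$, so $h(0)<0$ and $w\le|v|$. In either case $w\in W^{1,q}(\Om)$. By \eqref{avoid} with $Z=v(\Om)\cap\{h\ge0\}$, $w$ vanishes near $\p\Om$. Hence $u(\p\Om)=v(\p\Om)$, and after a cutoff at infinity $w$ is a $W^{1,q}$-limit of functions with compact support in $\Om$. Thus $w\in W^{1,q}_0(\Om)$.
\end{proof}

\subsection{Integrands which do not depend on the values of the function.}

Here $\msL=\msL(x,P)$.

\medskip
\noindent\textbf{Hypotheses.} There are $a,b\in L^1(\Om)$ and $M>0$ such that, for a.e.\ $x\in\Om$ and all $P\in\R^{N\times n}$:
\begin{enumerate}
\item[(A1)] \emph{Almost invariance}: $|\msL(x,OP)-\msL(x,P)|\le a(x)$ for all $O\in O(N,\R)$.
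\item[(A2)] \emph{Growth}: $-b(x)\le\msL(x,P)\le M|P|^q+b(x)$.
\end{enumerate}

\begin{theorem}[Folding Principle I of \cite{K}]\label{FP1}
Assume \textup{(A1)} and \textup{(A2)}. For every $\al>0$ and every $g\in[W^{1,q}(\Om)\cap L^\infty(\Om)]^N$, there is an $(\al+\|a\|_{L^1(\Om)})$-minimizer $u\in[W^{1,q}_g(\Om)]^N$ with $u(\p\Om)=g(\p\Om)$ and
\[
u(\Om)\ \sub\ \co\,\big(u(\p\Om)^\al\big).
\]
\end{theorem}

\begin{corollary}
If $a\equiv0$, there is a minimizing family $\{u_\al\}_{\al>0}$ such that $u_\al(\Om)\sub\co\,(u_\al(\p\Om)^\al)$ for every $\al>0$.
\end{corollary}

\begin{remark}\label{trace}
On a bounded Lipschitz domain, the theorem holds equally with boundary values understood as traces. Indeed, let $\mP$ be the projection on the closed convex hull of the essential range of the trace of $g$. Then $\mP\circ g$ has the same trace as $g$ and takes its values in that hull. Apply the theorem to $\mP\circ g$.
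\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{FP1}}]
By (A2), $\inf E$ is finite. By (A2), \eqref{dense} and dominated convergence, it equals the infimum over $g+[C_c^\infty(\Om)]^N$. Choose $v$ in the latter set with $E(v,\Om)\le\inf E+\al$. Then $v(\Om)$ is compact and $v(\p\Om)=g(\p\Om)$.

Let $\mC:=\co\,(g(\p\Om))$. Theorem \ref{fold} gives a Folding Map $\mF$ of $\mC$ with $\mF(v(\Om))\sub\mC^\al$. Set $u:=\mF\circ v$. By Lemma \ref{comp}, $u\in[W^{1,q}_g(\Om)]^N$ and $u(\p\Om)=g(\p\Om)$. Since $\mF(v(\Om))$ is compact,
\[
u(\Om)\ \sub\ \mF\big(v(\Om)\big)\ \sub\ \mC^\al\ \sub\ \co\,\big(u(\p\Om)^\al\big).
\]
Finally, Lemma \ref{comp} and (A1) give
\[
E(u,\Om)\ \le\ E(v,\Om)+\|a\|_{L^1(\Om)}\ \le\ \inf E+\al+\|a\|_{L^1(\Om)}.\qedhere
\]
\end{proof}

\subsection{Integrands which depend on all the variables.}

We return to the functional \eqref{E}, with $\msL=\msL(x,\eta,P)$.

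\medskip
\noindent\textbf{Hypotheses.} There are a nonempty compact convex set $\mC\sub\R^N$, numbers $R>\max_{\eta\in\mC}|\eta|$ and $M>0$, and $a,b,l\in L^1(\Om)$ such that, for a.e.\ $x\in\Om$ and all $P\in\R^{N\times n}$:
\begin{enumerate}
\item[(B1)] \emph{Almost invariance}: $|\msL(x,\eta,OP)-\msL(x,\eta,P)|\le a(x)$ for all $|\eta|\le R$ and all $O\in O(N,\R)$.
\item[(B2)] \emph{Growth}: $\msL(x,\eta,P)\ge-b(x)$ for all $\eta$, and $\msL(x,\eta,P)\le M|P|^q+b(x)$ for $|\eta|\le R$.
\item[(B3)] \emph{Comparison with $\p\mC$}: $\max_{\eta\in\p\mC}\msL(x,\eta,P)\le\inf_{\eta\notin\mC}\msL(x,\eta,P)+l(x)$.
\end{enumerate}
Note that $l\ge0$ a.e., by the continuity of $\msL$ in $\eta$.

\begin{remark}
In \cite{K} one has $0\in\mathrm{int}(\mC)$ and $R=2\,\mathrm{diam}(\mC)$, and the upper bound reads $\msL\le M|P|^q+d(x,\eta)$ with $d$ a Carath\'eodory function. The proof there uses this bound for dominated convergence, which presupposes an integrable majorant of $d$ for $|\eta|\le R$. This is what (B2) requires. Example \ref{ex} shows that the requirement cannot be dropped.
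\end{remark}

\begin{theorem}[Folding Principle II of \cite{K}]\label{FP2}
Assume \textup{(B1)--(B3)}, and let $g\in[W^{1,q}(\Om)\cap L^\infty(\Om)]^N$ satisfy $g(\p\Om)\sub\mC$. For every $\al>0$, there is an $(\al+\|a+l\|_{L^1(\Om)})$-minimizer $u\in[W^{1,q}_g(\Om)]^N$ with $u(\p\Om)=g(\p\Om)$ and
\[
u(\Om)\ \sub\ \mC^\al.
\]
\end{theorem}

\begin{remark}
The boundary values may touch $\p\mC$, a case for which \cite{K} asks for an additional continuity assumption.

In \cite{K} no condition is put on $g(\p\Om)$, and the conclusion is the implication $u(\p\Om)\subset\mC\Rightarrow u(\Om)\sub\mC^\al$. This form follows from Theorem \ref{FP2} when $0\in\mC$, as is assumed there. Take any $\al$-minimizer $v$. If $v(\p\Om)\not\sub\mC$, the implication holds for $v$. Otherwise, choose $\psi\in C_c^\infty(\R^N)$ equal to $1$ on $\mC\cup g(\Om)$. Then $\tilde g:=\psi(v)\,v$ is a bounded member of $[W^{1,q}_g(\Om)]^N$. Applying \eqref{avoid} to $v$ and the compact sets $\{\eta\,|\,\psi(\eta)\eta\notin\mC^\e\}$, $\e>0$, we find $\tilde g(\p\Om)\sub\mC$. Now use the theorem with $\tilde g$ in place of $g$.
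\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{FP2}}]
Since $E$ is bounded below, there is an $\frac\al2$-minimizer $v$. Take $v_m$ as in \eqref{dense}, and let $\mP$ be the projection on $\mC$. By Theorem \ref{approx}, there are Folding Maps $\mF_m$ of $\mC$ with $|\mF_m-\mP|<1/m$ on $v_m(\Om)$. Set $u_m:=\mF_m\circ v_m$. By Lemma \ref{comp}, $u_m\in[W^{1,q}_g(\Om)]^N$ and $u_m(\p\Om)=g(\p\Om)$. Moreover $u_m(\Om)\sub\mC^{1/m}$, and
\[
|u_m-\mP v|\ \le\ \frac1m+|v_m-v|\ \longrightarrow\ 0\quad\text{a.e.}
\]
For large $m$ we have $|u_m|\le R$, so Lemma \ref{comp} and (B1) give
\[
E(u_m,\Om)\ \le\ \int_\Om\msL(x,u_m,Dv_m)\,dx+\|a\|_{L^1(\Om)}.
\]
By (B2), \eqref{dense} and dominated convergence, the integral tends to $\int_\Om\msL(x,\mP v,Dv)\,dx$. At each point either $\mP v=v$, or $v\notin\mC$ and $\mP v\in\p\mC$. Hence (B3) gives $\msL(x,\mP v,Dv)\le\msL(x,v,Dv)+l(x)$ a.e., and
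\[
\limsup_{m\to\infty}E(u_m,\Om)\ \le\ E(v,\Om)+\|a+l\|_{L^1(\Om)}\ \le\ \inf E+\frac\al2+\|a+l\|_{L^1(\Om)}.
\]
Take $u:=u_m$ with $m$ large.
\end{proof}

\begin{example}\label{ex}
Let $n=N=q=1$, $\Om=(-3,3)$, $g=0$ and $\mC=[-1,1]$. Enumerate the rationals of $(-1,1)$ as $(r_k)$, and put $w(x):=\sum_k2^{-k}|x-r_k|^{-1}$ on $(-1,1)$ and $w:=0$ elsewhere. Then $w$ is finite a.e., because $\sqrt w$ is integrable, but $w$ is integrable on no open subinterval of $(-1,1)$. The integrand
\[
\msL(x,\eta,P)\ :=\ \big||P|-1\big|+w(x)\,|1-\eta^2|\,(2-|\eta|)^+
\]
satisfies (B1) and (B3) with $a=l=0$. It also satisfies $0\le\msL\le|P|+d(x,\eta)$ for a Carath\'eodory function $d$.

Every admissible $u$ is continuous and has $u(\p\Om)=\{0\}$. The function $3-|x|$ has zero energy. On the other hand, suppose that $|u|<\frac32$ and $E(u,\Om)<\infty$. Then $|u|=1$ throughout $(-1,1)$, so $u$ is constant there and $E(u,\Om)\ge2$. Thus the conclusion of Theorem \ref{FP2} fails for $\al=\frac12$.
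\end{example}

\end{document}
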